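\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oM}{\overline{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\vol}{vol}

\title{On spacetimes with closed non-expanding wave fronts}
\author{Claude}
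\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension, the vacuum spacetimes that are foliated by non-expanding lightlike hypersurfaces with closed cross-sections. Such a spacetime is a pp-wave with Ricci-flat fronts, or it is locally the near-horizon geometry of a rotating extremal horizon. No symmetry, completeness or analyticity is assumed. These are also the only vacuum geometries in which a closed non-expanding horizon can be deformed. The method extends to a cosmological constant, apart from one borderline case, and it does not need field equations: if the generators are complete, the strong energy condition alone forces either a parallel lightlike line bundle or a rotating warped product structure.
\end{abstract}

\section{Introduction}

A \emph{pp-wave} is a Lorentzian manifold with a lightlike parallel vector field. Ammann, Gl\"ockle and Kr\"oncke \cite{AGK} recently studied the \emph{simple pp-waves}
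\begin{equation}\label{eq:pp}
 \bigl(\R\times I\times Q,\ 2\,\dd s\,\dd v+u^{-2}\dd s^2+g_s\bigr),
\end{equation}
where $I$ is an open interval, $Q$ is a closed manifold and $u$ is a positive function on $I\times Q$. They describe the vacuum ones by curves of Ricci-flat metrics on $Q$, construct parallel spinors on them, and prove a rigidity theorem for spatially compact quotients.

Physically, \eqref{eq:pp} is a wave whose closed fronts travel without expanding. This property is much weaker than the existence of a parallel vector field. It defines Kundt's class \cite{Kundt}, which locally contains many further vacuum solutions depending on free functions. In this article we determine which solutions remain when the fronts are closed.

Throughout, $(\oM,\og)$ is a smooth connected Lorentzian manifold of dimension $n+2\geq3$, with Levi-Civita connection $\nabla$, divergence $\Div$ and Ricci tensor $\ric$. It satisfies the \emph{null energy condition} if $\ric(T,T)\geq0$ for all lightlike $T$, and the \emph{strong energy condition} if this holds for all causal $T$. We write $2\,\dd s\,\dd v$ for $\dd s\otimes\dd v+\dd v\otimes\dd s$.

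\begin{definition}
We say that $(\oM,\og)$ has \emph{closed wave fronts} if there are
\begin{itemize}
\item a function $s$ from $\oM$ onto an open interval $I$ whose gradient $V$ is lightlike, and
\item a hypersurface $M$ which every integral curve of $V$ crosses transversally and exactly once, such that $s\colon M\to I$ is proper with connected fibres.
\end{itemize}
The fibres are then diffeomorphic to a closed $n$-manifold $Q$. The fronts are \emph{non-expanding} if $\Div V=0$, and \emph{eternal} if $V$ is complete.
\end{definition}

Under the null energy condition, eternal fronts are non-expanding, and non-expanding fronts sweep out totally geodesic hypersurfaces, see Proposition~\ref{prop:reduction}.

A second source of examples comes from black holes. Let $g$ be a Riemannian metric on $Q$, let $K$ be a Killing field and let $\Gamma$ be a positive function with $K(\Gamma)=0$. For any function $H(r,s)$ we call
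\begin{equation}\label{eq:rot}
 \Gamma\,\bigl(2\,\dd s\,\dd r+H(r,s)\,\dd s^2\bigr)+|\dd x+rK\,\dd s|_g^2
\end{equation}
a \emph{rotating product}. Here $|\dd x+Y\dd s|^2_g$ stands for $g+2\,\dd s\,Y^\flat+|Y|^2\dd s^2$. If $H=Ar^2$ with a constant $A$, then \eqref{eq:rot} is a \emph{near-horizon geometry}. Such metrics arise as limits of extremal black holes \cite{KL}. For $A\neq0$ and $K\not\equiv0$ their Killing algebra contains $\mathfrak{sl}_2(\R)\oplus\R$, see \cite{KLR,DL}.

Our main result is that in vacuum there is nothing else.

\begin{theorem}\label{thm:vacuum}
Let $(\oM,\og)$ be Ricci-flat with closed non-expanding wave fronts. Then one of the following holds.
\begin{enumerate}[(i)]
\item A multiple of $V$ is a lightlike parallel vector field, and $(\oM,\og)$ is isometric to an open subset of a simple pp-wave \eqref{eq:pp} with Ricci-flat metrics $g_s$.
\item $(\oM,\og)$ is locally isometric to a near-horizon geometry with $A<0$ and $K\not\equiv0$.
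\end{enumerate}
\end{theorem}

Case (i) is the class parametrized in \cite{AGK}. By \cite[Thm.~1.1]{AGK}, such a spacetime has a lightlike parallel spinor as soon as one front has a parallel spinor. Case (ii) resembles Birkhoff's theorem: rotating fronts cannot carry any wave, and the spacetime acquires at least four local Killing fields.

The problem has some history. Paw{\l}owski, Lewandowski and Jezierski \cite{PLJ} found that the fronts of a vacuum spacetime foliated by non-expanding horizons solve the equation of an extremal horizon, equation \eqref{eq:horizon} below. Jezierski \cite{Jez} excluded closed fronts of higher genus in dimension four. Dunajski and Lucietti \cite{DL} proved that a closed solution of \eqref{eq:horizon} with non-gradient $h$ has a Killing field. These results constrain one front at a time and leave open how the fronts evolve. The spacetime itself was determined by Lewandowski, Szereszewski and Waluk \cite{LSW,LS} under the additional assumption that one more horizon crosses the foliation. Theorem~\ref{thm:vacuum} needs no such assumption.

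One does not even have to assume a foliation. Let $\iota_t\colon Q\to\oM$, $|t|<\varepsilon$, be a smooth family of spacelike embeddings of a closed connected $n$-manifold, with a smooth family of lightlike normal fields $L_t$. We call this a \emph{deformation of closed non-expanding horizons} if all the lightlike hypersurfaces $\{\exp(wL_t(x))\mid x\in Q,\ |w|<\varepsilon\}$ have zero expansion. It is \emph{non-trivial} if $\og(L_t,\partial_t\iota_t)\not\equiv0$ at $t=0$. The hypersurfaces are allowed to intersect each other.

\begin{theorem}\label{thm:horizons}
Suppose that $\ric=\lambda\og$ with $\lambda\leq0$, and let $(\iota_t,L_t)$ be a non-trivial deformation of closed non-expanding horizons. Then the horizons foliate a neighbourhood of $\iota_0(Q)$. This neighbourhood is isometric to an open subset of a vacuum simple pp-wave, or it is locally isometric to a near-horizon geometry with $A<0$.
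\end{theorem}

This gives a precise form to the expectation, voiced in \cite{Jez}, that non-expanding horizons are isolated objects. The sign of $\lambda$ matters, since nearby horizons in de Sitter space do intersect.

To state the version of Theorem~\ref{thm:vacuum} with a cosmological constant and null dust, we need an invariant. Each level set of $s$ induces on its space of generators $Q$ a metric $g_s$ and a $1$-form $h_s$, the latter defined by $\nabla_XV=\frac12h_s(X)V$ for $X\perp V$. We identify vectors and $1$-forms on $Q$ and write $\mean{\,\cdot\,}$ for the mean over $(Q,g_s)$. There is a unique $\Gamma_s>0$ with $\mean{\Gamma_s}=1$ such that $K_s:=\Gamma_sh_s+\dd\Gamma_s$ is divergence-free.

\begin{theorem}\label{thm:einstein}
Let $(\oM,\og)$ have closed non-expanding wave fronts, and suppose that $\ric=\lambda\og+\rho\,\dd s^2$ for a constant $\lambda$ and a function $\rho\geq0$. Then
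\[
 A:=\lambda-\tfrac12\mean{\Gamma_s^{-1}|K_s|^2}
\]
is independent of $s$.
\begin{enumerate}[(i)]
\item If $A\neq0$, or if $\vol(Q,g_s)$ is constant, then $\rho=0$ and $(\oM,\og)$ is locally isometric to a near-horizon geometry with constant $A$.
\item If $A=0$ and $\lambda\leq0$, then $\lambda=0$ and conclusion (i) of Theorem~\ref{thm:vacuum} holds.
\end{enumerate}
\end{theorem}

The only case not decided here is $\lambda>0$, $A=0$ with varying volume. We can exclude it in dimension four, but not in higher dimensions, see Remark~\ref{rem:open}.

\begin{corollary}\label{cor:four}
A four-dimensional Einstein spacetime with closed non-expanding wave fronts is locally isometric to a vacuum plane wave, to the near-horizon geometry of an extremal Kerr, Kerr--de Sitter or Kerr--anti-de Sitter horizon (including the Nariai spacetime), or to $\mathrm{AdS}_2\times\mathbb{H}^2$.
\end{corollary}

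Behind these results are two theorems which use no field equation.

\begin{theorem}\label{thm:nec}
Let $(\oM,\og)$ have closed eternal wave fronts and satisfy the null energy condition. Then $K_s$ is a Killing field of $g_s$ for every $s$. If $\vol(Q,g_s)$ attains its infimum on $I$, then $(\oM,\og)$ is a rotating product.
\end{theorem}

\begin{theorem}\label{thm:sec}
Let $(\oM,\og)$ have closed eternal wave fronts and satisfy the strong energy condition. Then it is a rotating product, or $V$ spans a parallel line bundle. In the second case it is a simple pp-wave if $\ric(V,\cdot)=0$.
\end{theorem}

For near-horizon limits of extremal horizons, the Killing field in Theorem~\ref{thm:nec} is due to Colling \cite{Colling}, and Kami\'nski and Szereszewski \cite{KS} gave a geometric proof using lightlike hypersurfaces. A splitting theorem for null complete, spatially compact spacetimes of dimension three with the dominant energy condition and a totally geodesic lightlike foliation appears in \cite{GLO}.

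The volume hypothesis of Theorem~\ref{thm:nec} holds for periodic fronts. Thus the product structure in \cite[Thm.~1.13]{AGK} does not depend on the assumption of null Ricci curvature made there.

\begin{corollary}\label{cor:periodic}
A simple pp-wave which satisfies the null energy condition and for which $\vol(Q,g_s)$ is periodic is isometric to $\R^{1,1}\times(Q,g)$ with $\ric^g\geq0$.
\end{corollary}

Finally, we obtain a null splitting theorem whose conclusion determines the metric. Galloway's theorem \cite{Gal00} produces one totally geodesic hypersurface. Galloway and Ling \cite{GL} produce a family of them near a marginally trapped surface in a null complete spacetime. Null completeness would exclude the non-trivial vacuum waves \eqref{eq:pp}, so we run their argument under a weaker hypothesis. A \emph{null ray} is an achronal lightlike geodesic on $[0,b)$ which cannot be extended to $b$. It is complete if $b=\infty$.

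\begin{theorem}\label{thm:splitting}
Let $(\oM,\og)$ be globally hyperbolic and satisfy the null energy condition. Let $Q$ be a closed connected hypersurface in a spacelike Cauchy hypersurface, dividing it into two non-compact parts. Suppose that $Q$ has zero expansion along a lightlike normal field $L$, and that all null rays with initial vector in some neighbourhood of $\pm L(Q)\subset T\oM$ are complete. Then a neighbourhood of $Q$ has closed eternal wave fronts. In particular, if $\ric=0$, this neighbourhood carries a lightlike parallel vector field or is locally a near-horizon geometry.
\end{theorem}

The classification rests on the identity \eqref{eq:key}, which generalizes the equation for the volume of the fronts in \cite[Prop.~3.1]{AGK}. Its derivation uses two gauge conditions known from extremal horizons: the choice of $\Gamma$ from \cite{LR,DL}, and cross-sections of constant transversal expansion as in \cite{LL}. We impose both on all leaves at once and then let the affine parameter along the generators tend to infinity.

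Section~\ref{sec:properties} contains the curvature formulas and the coordinates. Theorems~\ref{thm:nec} and~\ref{thm:sec} are proved in Section~\ref{sec:energy}, and the classification of Einstein spacetimes in Section~\ref{sec:einstein}. Section~\ref{sec:single} is devoted to Theorems~\ref{thm:horizons} and~\ref{thm:splitting}.

\section{Properties of spacetimes with closed wave fronts}\label{sec:properties}

\subsection{Ricci curvature of Kundt metrics}

The computations of this subsection are local. On an open subset of $\R\times I\times Q$ with coordinates $(r,s,x)$, consider
\begin{equation}\label{eq:kundt}
 \og=\Gamma\,(2\,\dd s\,\dd r+H\,\dd s^2)+|\dd x+Y\dd s|_g^2 .
\end{equation}
The metric $g$ on $Q$ and the function $\Gamma>0$ may depend on $s$ but not on $r$. The function $H$ and the vector field $Y$ on $Q$ may depend on both. A prime denotes $\partial_r$ and a dot denotes $\partial_s$. On objects on $Q$, the operators $D$ (connection and gradient), $\dd$, $\dv$, $\Lie$ and $\Delta:=\dv D$ are those of $(Q,g)$, at fixed $r$ and $s$.

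The vector fields
\[
 k:=\partial_r=\Gamma V,\qquad \ell:=\partial_s-Y-\tfrac12H\,\partial_r
\]
are lightlike and orthogonal to $TQ$, and $\og(k,\ell)=\Gamma$. We set
\begin{gather*}
 K:=Y',\qquad \alpha:=\frac{\dd\Gamma+K^\flat}{2\Gamma},\qquad \beta:=\frac{\dd\Gamma-K^\flat}{2\Gamma},\\
 \chi:=\tfrac12(\dot g-\Lie_Yg),\qquad \theta:=\tr\chi,\qquad \kappa:=\ell(\log\Gamma)-\tfrac12H'.
\end{gather*}
Thus $\theta$ is the expansion of the fronts $\{r\}\times\{s\}\times Q$ along $\ell$. The Ricci tensor of Kundt metrics is well known. We derive it in the form we need.

\begin{lemma}\label{lem:ricci}
We have $\ric(k,k)=0$ and $2\Gamma\ric(k,X)=g(K',X)$ for $X\in TQ$. If $K'=0$, then
\begin{align}
 \ric|_{TQ\times TQ}&=\ric^g-\Lie_{\beta^\sharp}g-2\beta\otimes\beta,\label{eq:QQ}\\
 2\ric(k,\ell)&=H''-\Delta\Gamma+\dv K+\Gamma^{-1}\bigl(K(\Gamma)+|K|^2\bigr),\label{eq:kl}\\
 \ric(\ell,\cdot)|_{TQ}&=-\dot\alpha+\Lie_Y\alpha+\theta\beta+\dv\chi-\dd\theta+\tfrac12\dd H',\label{eq:lQ}\\
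 \ric(\ell,\ell)&=-\ell(\theta)+\kappa\theta-|\chi|^2-\tfrac12\dv(\Gamma DH)-\tfrac12K(H).\label{eq:ll}
\end{align}
\end{lemma}

\begin{proof}
Let $X,W$ be vector fields on $Q$ that are independent of $r$ and $s$. Then
\[
 [k,X]=0,\qquad [\ell,k]=K+\tfrac12H'k,\qquad [\ell,X]=-\Lie_YX+\tfrac12X(H)k,
\]
and Koszul's formula gives
\begin{align*}
 \nabla_kk&=0,&\nabla_Xk&=\alpha(X)k,&\nabla_\ell k&=\tfrac12H'k-\Gamma\beta^\sharp,\\
 \nabla_k\ell&=-\Gamma\alpha^\sharp,&\nabla_X\ell&=\beta(X)\ell+\chi X,&\nabla_\ell\ell&=\kappa\ell-\tfrac12\Gamma DH,
\end{align*}
as well as $\nabla_XW=D_XW-\Gamma^{-1}\chi(X,W)k$. Put $\omega:=\alpha+\beta=\dd\log\Gamma$. It follows that $\Div k=0$ and $\Div\ell=\kappa+\theta$, and that $\Div Z=\dv Z+\omega(Z)$ for every vector field $Z$ tangent to $Q$. We now use the identity
\[
 \ric(T,U)=\Div(\nabla_TU)-T(\Div U)-\tr(\nabla T\circ\nabla U).
\]
The first terms are
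\begin{align*}
 \Div\nabla_Xk&=\alpha'(X),\\
 \Div\nabla_\ell k&=\tfrac12H''-\Gamma^{-1}\dv(\Gamma^2\beta^\sharp),\\
 \Div\nabla_XW&=\dv D_XW+\omega(D_XW)+\tfrac1{2\Gamma}(\Lie_Kg)(X,W),\\
 \Div\nabla_X\ell&=\ell(\beta(X))+(\kappa+\theta)\beta(X)+\dv(\chi X)+\omega(\chi X),\\
 \Div\nabla_\ell\ell&=\ell(\kappa)+\kappa(\kappa+\theta)-\tfrac1{2\Gamma}\dv(\Gamma^2DH).
\end{align*}
The traces of $\nabla k\circ\nabla k$ and $\nabla X\circ\nabla k$ vanish, and the others are
\begin{align*}
 \tr(\nabla\ell\circ\nabla k)&=-\Gamma(|\alpha|^2+|\beta|^2),\\
 \tr(\nabla X\circ\nabla W)&=\tr(DX\circ DW)+\alpha(X)\alpha(W)+\beta(X)\beta(W),\\
 \tr(\nabla X\circ\nabla\ell)&=\kappa\beta(X)+\omega(\chi X)-\beta(\Lie_YX)+\tr(DX\circ\chi),\\
 \tr(\nabla\ell\circ\nabla\ell)&=\kappa^2+|\chi|^2-\Gamma\beta(DH).
\end{align*}
Inserting the definitions of $\alpha$ and $\beta$ gives the first two claims, \eqref{eq:kl} and \eqref{eq:ll}. For \eqref{eq:QQ}, substitute $K^\flat=\Gamma(\alpha-\beta)$. For \eqref{eq:lQ}, use $\ell(\beta(X))+\beta(\Lie_YX)=(\dot\beta-\Lie_Y\beta)(X)$ and $\dd\kappa=\dot\omega-\Lie_Y\omega-\frac12\dd H'$.
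\end{proof}

If $K'=0$, then $Y=rK+Z$ with $Z'=0$. A substitution $r=u\tilde r+f$, where $u>0$ and $f$ are functions of $(s,x)$, preserves the form \eqref{eq:kundt}. The new data are
\begin{equation}\label{eq:gauge}
 \tilde\Gamma=u\Gamma,\qquad \tilde K=uK+\Gamma Du,\qquad \tilde Z=Z+fK+\Gamma Df .
\end{equation}

\subsection{First consequences of the energy conditions}

\begin{lemma}\label{lem:algebra}
Assume the null energy condition. Let $k,\ell$ be lightlike vectors with $\og(k,\ell)=\Gamma>0$ and $\ric(k,k)=0$, and let $X$ be a unit vector orthogonal to both. Then
\[
 \ric(k,X)=0,\qquad \ric(k,\ell)\leq\Gamma\ric(X,X).
\]
Under the strong energy condition, $\ric(k,\ell)\leq0$ holds as well.
\end{lemma}

\begin{proof}
Evaluate $\ric$ on the lightlike vectors $k+tX-\frac{t^2}{2\Gamma}\ell$, $t\in\R$, and expand to second order at $t=0$. For the last claim use the timelike vectors $k-t\ell$, $t>0$.
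\end{proof}

\begin{proposition}\label{prop:reduction}
Let $(\oM,\og)$ satisfy the null energy condition and have closed wave fronts which are non-expanding or eternal. Then $\oM$ is an open subset of $\R\times I\times Q$ which meets each line $\R\times\{(s,x)\}$ in a non-empty interval. Its metric has the form \eqref{eq:kundt} with $\Gamma=1$ and $Y=rh_s+Z$, where $Z'=0$. If the fronts are eternal, then $\oM=\R\times I\times Q$.
\end{proposition}

\begin{proof}
The map $s|_M$ is a proper submersion, so $M\cong I\times Q$. The flow of $V$ provides the coordinate $r$, with $V=\partial_r$. Since $\og(\partial_r,\cdot)=\dd s$, the metric has the form \eqref{eq:kundt} with $\Gamma=1$, except that $g$ might depend on $r$. Being a lightlike gradient, $V$ is geodesic. Raychaudhuri's equation for $\vartheta:=\Div V=\frac12\tr g'$ reads
\[
 \vartheta'=-\tfrac14|g'|^2-\ric(V,V)\leq-\tfrac1n\vartheta^2 .
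\]
The only solution of this inequality on all of $\R$ is zero. So $\vartheta=0$ under either hypothesis, and hence $g'=0$. Lemmas~\ref{lem:ricci} and~\ref{lem:algebra} now give $Y''=0$. The formula for $\nabla_Xk$ identifies $Y'$ with $h_s$.
\end{proof}

\subsection{Balanced coordinates}

\begin{lemma}\label{lem:elliptic}
Let $(Q,g)$ be closed and connected.
\begin{enumerate}[(i)]
\item For every vector field $h$ there is exactly one function $\Gamma$ with $\dv(D\Gamma+\Gamma h)=0$ and $\mean{\Gamma}=1$. It is positive.
\item If $\Gamma>0$ and $\dv K=0$, then the kernel of $Pf:=\dv(\Gamma Df+fK)$ consists of the constants, and its range consists of the functions of mean zero.
\end{enumerate}
In both cases the solutions, normalized by their mean, depend smoothly on parameters.
\end{lemma}

\begin{proof}
Both operators are elliptic of index zero and take values in the functions of mean zero. The adjoint of the first is $f\mapsto\Delta f-h(f)$, whose kernel consists of the constants by the strong maximum principle. So the first operator has a one-dimensional kernel. By \cite[Lem.~2.2]{DL} it contains a positive function. Part (ii) follows from $\mean{fPf}=-\mean{\Gamma|Df|^2}$. Adding the map $f\mapsto\mean{f}$ to either operator gives an isomorphism $C^{j+2,1/2}\to C^{j,1/2}$ for every $j$. This yields the smooth dependence.
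\end{proof}

\begin{proposition}\label{prop:balanced}
Let $(\oM,\og)$ satisfy the null energy condition and have closed eternal wave fronts. Then it is isometric to $\R\times I\times Q$ with a metric \eqref{eq:kundt} such that
\begin{equation}\label{eq:balanced}
 Y=rK,\qquad K'=0,\qquad \dv K=0,\qquad \mean{\Gamma}=1,\qquad \theta=\frac{\dd}{\dd s}\log\vol(Q,g_s).
\end{equation}
Here $\Gamma$ and $K$ are the quantities $\Gamma_s$ and $K_s$ of the introduction.
\end{proposition}

We call such coordinates \emph{balanced}.

\begin{proof}
Start from Proposition~\ref{prop:reduction}. Apply \eqref{eq:gauge} with $f=0$ and with $u$ the function given by Lemma~\ref{lem:elliptic}(i) for $h=h_s$. This achieves $\dv K=0$ and $\mean{\Gamma}=1$. In particular, $\theta=\frac12\tr\dot g-\dv Z$ is independent of $r$.

Next apply \eqref{eq:gauge} with $u=1$. This keeps $\Gamma$ and $K$ and replaces $\theta$ by $\theta-Pf$. By Lemma~\ref{lem:elliptic}(ii) we can choose $f$ so that $\theta$ depends on $s$ only.

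Finally substitute $x=\varphi_s(\tilde x)$, where $\dot\varphi_s=-Z_s\circ\varphi_s$. These diffeomorphisms exist for all $s\in I$ because $Q$ is closed. The substitution removes $Z$ and pulls back $g$, $\Gamma$ and $K$. It changes neither the fronts nor $\ell$, so it preserves $\theta$. Now $\theta=\frac12\tr\dot g$ is constant on $Q$, which gives the last formula.
\end{proof}

\section{Rigidity under energy conditions}\label{sec:energy}

In this section $(\oM,\og)$ satisfies the null energy condition, has closed eternal wave fronts, and is written in balanced coordinates.

\subsection{The evolution of the volume}

Put
\[
 b(s):=\mean{\Gamma^{-1}\dot\Gamma},\qquad m(r,s):=\tfrac12\mean{H'} .
\]
As $K$ is divergence-free, every function of the form $K(f)$ has mean zero. Hence $\mean{\kappa}=b-m$. Taking means in \eqref{eq:ll} and \eqref{eq:kl}, we obtain
\begin{gather}
 0\leq\mean{\ric(\ell,\ell)}=-\dot\theta+(b-m)\,\theta-\tfrac14\mean{|\dot g-r\Lie_Kg|^2},\label{eq:key}\\
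 m'=\mean{\ric(k,\ell)}-\tfrac12\mean{\Gamma^{-1}|K|^2}.\label{eq:mprime}
\end{gather}
The strength of \eqref{eq:key} is that it holds for all $r\in\R$, while $\theta$, $b$, $g$ and $K$ do not depend on $r$.

\begin{proposition}\label{prop:killing}
For every $s\in I$, the field $K_s$ is Killing and the function $r\mapsto\theta(s)\,m(r,s)$ is bounded above.
\end{proposition}

\begin{proof}
The bound $\theta m\leq b\theta-\dot\theta$ is immediate from \eqref{eq:key}. Now fix $s$. The right-hand side of \eqref{eq:QQ} does not depend on $r$. By Lemma~\ref{lem:algebra}, $\ric(k,\ell)$ is therefore bounded above on $\R\times\{s\}\times Q$. So \eqref{eq:mprime} gives $m'\leq C$ for some $C\geq0$.

Let $r\to-\infty$ if $\theta\geq0$, and let $r\to+\infty$ if $\theta<0$. In both cases $-\theta\,m(r,s)\leq-\theta\,m(0,s)+C|\theta||r|$. By \eqref{eq:key}, the quadratic polynomial $\mean{|\dot g-r\Lie_Kg|^2}$ grows at most linearly in this direction. Its leading coefficient $\mean{|\Lie_Kg|^2}$ must vanish.
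\end{proof}

\subsection{Fronts of constant volume}

\begin{proposition}\label{prop:rigid}
Suppose that $\theta=0$ on an open interval $J\subset I$. Then $g$, $\Gamma$ and $K$ are independent of $s\in J$. On $\R\times J\times Q$ the metric is a rotating product and $\ric(\ell,\ell)=0$.
\end{proposition}

\begin{proof}
On $J$, \eqref{eq:key} reads $0\leq\mean{\ric(\ell,\ell)}=-\mean{|\chi|^2}$. Thus $\chi=0$ and $\ric(\ell,\ell)=0$ everywhere, and in particular $\dot g=0$. Equation \eqref{eq:ll} becomes $PH=0$, so $H$ depends only on $(r,s)$.

Lemma~\ref{lem:algebra}, with $k$ and $\ell$ exchanged, shows that the left-hand side of \eqref{eq:lQ} vanishes. This leaves $\dot\alpha=r\Lie_K\alpha$ for all $r$. Hence $\dot\alpha=0$ and $\Lie_K\alpha=0$.

Since $K=2\Gamma\alpha^\sharp-D\Gamma$, the function $\Gamma$ solves
\[
 \dv(D\Gamma-2\Gamma\alpha^\sharp)=0,\qquad\mean{\Gamma}=1 .
\]
By Lemma~\ref{lem:elliptic}(i) it is determined by the pair $(g,\alpha)$. This pair is independent of $s$ and invariant under the flow of $K$. So $\dot\Gamma=0$ and $K(\Gamma)=0$, and then also $\dot K=0$.
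\end{proof}

The next lemma shows that a wave cannot be attached to a rigid region of a different type.

\begin{lemma}\label{lem:propagation}
Let $F\colon I\to\R$ be continuous, with $F(s)$ depending only on $(g_s,\Gamma_s,K_s)$. If $F\theta\equiv0$, then $F\equiv0$ or $\theta\equiv0$. In both cases $F$ is constant.
\end{lemma}

\begin{proof}
Let $J$ be a component of $\{F\neq0\}$. Then $\theta=0$ on $J$, so $F$ is constant on $J$ by Proposition~\ref{prop:rigid}. Hence $J$ is closed in $I$, and $J=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
The first claim is part of Proposition~\ref{prop:killing}. Suppose that the volume is minimal at $s_0$, so that $\theta(s_0)=0$. At $r=0$, \eqref{eq:key} gives $\dot\theta\leq c\,\theta$ with $c:=b-m(0,\cdot)$. Thus $\theta\exp(-\int_{s_0}^sc)$ is non-increasing. It follows that $\theta\geq0$ for $s\leq s_0$ and $\theta\leq0$ for $s\geq s_0$. So the volume is also maximal at $s_0$, and $\theta\equiv0$. Now apply Proposition~\ref{prop:rigid}.
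\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Since $V$ is parallel, $h_s=0$, and so $\Gamma=1$ and $K=0$. The formula for $\nabla_\ell k$ gives $H'=0$. By Theorem~\ref{thm:nec} the metric is $2\,\dd s\,\dd r+H(s)\,\dd s^2+g$. Adding a function of $s$ to $r$ removes $H$. Lemma~\ref{lem:algebra} gives $\ric^g\geq0$.
\end{proof}

\subsection{The strong energy condition}

\begin{lemma}\label{lem:pp}
If $\Gamma\equiv1$, $K\equiv0$ and $\ric(k,\ell)\equiv0$, then $(\oM,\og)$ is a simple pp-wave whose parallel vector field is a multiple of $V$.
\end{lemma}

\begin{proof}
By \eqref{eq:kl}, $H=Br+C$ with functions $B,C$ of $(s,x)$. By \eqref{eq:ll}, the non-negative function $\ric(\ell,\ell)$ is affine in $r$ with slope $-\frac12(\theta B+\Delta B)$. Therefore
\begin{equation}\label{eq:slope}
 \Delta B=-\theta B
\end{equation}
and $\ric(\ell,\ell)$ is independent of $r$. To draw a conclusion from this, we compute the slope a second time. The contracted Bianchi identity for the Einstein tensor $G$, evaluated on $\ell$, reads $\Div(G\ell)=\tr(G\circ\nabla\ell)$. The scalar curvature equals that of $g$, and all its contributions to this identity cancel against the variation formula for $\mathrm{scal}^g$. What remains is
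\[
 \partial_r\ric(\ell,\ell)=-\tfrac12\Delta B-\tfrac12\theta B+\tfrac12\theta B .
\]
\end{proof}

\end{document}% Complete version. It replaces the truncated copy above, whose last proof
% (Lemma 3.4) used a wrong coefficient of r.
\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oM}{\overline{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
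\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\vol}{vol}

\title{On spacetimes with closed non-expanding wave fronts}
\author{}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension, the vacuum spacetimes that are foliated by non-expanding lightlike hypersurfaces with closed cross-sections. Such a spacetime is a pp-wave with Ricci-flat fronts, or it is locally the near-horizon geometry of a rotating extremal horizon. No symmetry, completeness or analyticity is assumed. These are also the only vacuum geometries in which a closed non-expanding horizon can be deformed. The method extends to a cosmological constant, apart from one borderline case, and it does not need field equations: if the generators are complete, the strong energy condition alone forces either a parallel lightlike line bundle or a rotating warped product structure.
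\end{abstract}

\section{Introduction}

A \emph{pp-wave} is a Lorentzian manifold with a lightlike parallel vector field. Ammann, Gl\"ockle and Kr\"oncke \cite{AGK} recently studied the \emph{simple pp-waves}
\begin{equation}\label{eq:pp}
 \bigl(\R\times I\times Q,\ 2\,\dd s\,\dd v+u^{-2}\dd s^2+g_s\bigr),
\end{equation}
where $I$ is an open interval, $Q$ is a closed manifold and $u$ is a positive function on $I\times Q$. They describe the vacuum ones by curves of Ricci-flat metrics on $Q$, construct parallel spinors on them, and prove a rigidity theorem for spatially compact quotients.

Physically, \eqref{eq:pp} is a wave whose closed fronts travel without expanding. Vanishing expansion is a much weaker condition than the existence of a parallel vector field. It defines Kundt's class \cite{Kundt}, which locally contains many further vacuum solutions depending on free functions. In this article we determine which solutions remain when the fronts are closed.

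Throughout, $(\oM,\og)$ is a smooth connected Lorentzian manifold of dimension $n+2\geq3$, with Levi-Civita connection $\nabla$, divergence $\Div$ and Ricci tensor $\ric$. It satisfies the \emph{null energy condition} if $\ric(T,T)\geq0$ for all lightlike $T$, and the \emph{strong energy condition} if this holds for all causal $T$. We write $2\,\dd s\,\dd v$ for $\dd s\otimes\dd v+\dd v\otimes\dd s$.

\begin{definition}
We say that $(\oM,\og)$ has \emph{closed wave fronts} if there are
\begin{itemize}
\item a function $s$ from $\oM$ onto an open interval $I$ whose gradient $V$ is lightlike, and
\item a hypersurface $M$ which every integral curve of $V$ crosses transversally and exactly once, such that $s\colon M\to I$ is proper with connected fibres.
\end{itemize}
The fibres are then diffeomorphic to a closed $n$-manifold $Q$. The fronts are \emph{non-expanding} if $\Div V=0$, and \emph{eternal} if $V$ is complete.
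\end{definition}

Under the null energy condition, eternal fronts are non-expanding, and non-expanding fronts sweep out totally geodesic hypersurfaces, see Proposition~\ref{prop:reduction}.

A second source of examples comes from black holes. Let $g$ be a Riemannian metric on $Q$, let $K$ be a Killing field and let $\Gamma$ be a positive function with $K(\Gamma)=0$. For any function $H(r,s)$ we call
\begin{equation}\label{eq:rot}
 \Gamma\,\bigl(2\,\dd s\,\dd r+H(r,s)\,\dd s^2\bigr)+|\dd x+rK\,\dd s|_g^2
\end{equation}
a \emph{rotating product}. Here $|\dd x+Y\dd s|^2_g$ stands for $g+2\,\dd s\,Y^\flat+|Y|^2\dd s^2$. If $H=Ar^2$ with a constant $A$, then \eqref{eq:rot} is a \emph{near-horizon geometry}. Such metrics arise as limits of extremal black holes \cite{KL}. For $A\neq0$ and $K\not\equiv0$ their Killing algebra contains $\mathfrak{sl}_2(\R)\oplus\R$, see \cite{KLR,DL}.

Our main result is that in vacuum there is nothing else.

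\begin{theorem}\label{thm:vacuum}
Let $(\oM,\og)$ be Ricci-flat with closed non-expanding wave fronts. Then one of the following holds.
\begin{enumerate}[(i)]
\item A multiple of $V$ is a lightlike parallel vector field, and $(\oM,\og)$ is isometric to an open subset of a simple pp-wave \eqref{eq:pp} with Ricci-flat metrics $g_s$.
\item $(\oM,\og)$ is locally isometric to a near-horizon geometry with $A<0$ and $K\not\equiv0$.
\end{enumerate}
\end{theorem}

Case (i) is the class parametrized in \cite{AGK}. By \cite[Thm.~1.1]{AGK}, such a spacetime has a lightlike parallel spinor as soon as one front has a parallel spinor. Case (ii) resembles Birkhoff's theorem: rotating fronts cannot carry any wave, and the spacetime acquires at least four local Killing fields.

Paw{\l}owski, Lewandowski and Jezierski \cite{PLJ} found that the fronts of a vacuum spacetime foliated by non-expanding horizons solve the equation of an extremal horizon, equation \eqref{eq:horizon} below. Jezierski \cite{Jez} excluded closed fronts of higher genus in dimension four. Dunajski and Lucietti \cite{DL} proved that a closed solution of \eqref{eq:horizon} with non-gradient $h$ has a Killing field. These results constrain one front at a time and leave open how the fronts evolve. The spacetime itself was determined in \cite{LSW,LS} under the additional assumption that one more horizon crosses the foliation. Theorem~\ref{thm:vacuum} needs no such assumption.

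One does not even have to assume a foliation. Let $\iota_t\colon Q\to\oM$, $|t|<\varepsilon$, be a smooth family of spacelike embeddings of a closed connected $n$-manifold, with a smooth family of lightlike normal fields $L_t$. We call this a \emph{deformation of closed non-expanding horizons} if all the lightlike hypersurfaces $\{\exp(wL_t(x))\mid x\in Q,\ |w|<\varepsilon\}$ have zero expansion. It is \emph{non-trivial} if $\og(L_t,\partial_t\iota_t)\not\equiv0$ at $t=0$. The hypersurfaces are allowed to intersect each other.

\begin{theorem}\label{thm:horizons}
Suppose that $\ric=\lambda\og$ with $\lambda\leq0$, and let $(\iota_t,L_t)$ be a non-trivial deformation of closed non-expanding horizons. Then the horizons with small $|t|$ foliate a neighbourhood of $\iota_0(Q)$. This neighbourhood is isometric to an open subset of a vacuum simple pp-wave, or it is locally isometric to a near-horizon geometry with $A<0$.
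\end{theorem}

This gives a precise form to the expectation, voiced in \cite{Jez}, that non-expanding horizons are isolated objects. The sign of $\lambda$ matters, since nearby horizons in de Sitter space do intersect.

To state the version of Theorem~\ref{thm:vacuum} with a cosmological constant and null dust, we need an invariant. Each level set of $s$ induces on its space of generators $Q$ a metric $g_s$ and a $1$-form $h_s$, the latter defined by $\nabla_XV=\frac12h_s(X)V$ for $X\perp V$. We identify vectors and $1$-forms on $Q$ and write $\mean{\,\cdot\,}$ for the mean over $(Q,g_s)$. There is a unique $\Gamma_s>0$ with $\mean{\Gamma_s}=1$ such that $K_s:=\Gamma_sh_s+\dd\Gamma_s$ is divergence-free.

\begin{theorem}\label{thm:einstein}
Let $(\oM,\og)$ have closed non-expanding wave fronts, and suppose that $\ric=\lambda\og+\rho\,\dd s^2$ for a constant $\lambda$ and a function $\rho\geq0$. Then
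\[
 A:=\lambda-\tfrac12\mean{\Gamma_s^{-1}|K_s|^2}
\]
is independent of $s$.
\begin{enumerate}[(i)]
\item If $A\neq0$, or if $\vol(Q,g_s)$ is constant, then $\rho=0$ and $(\oM,\og)$ is locally isometric to a near-horizon geometry with constant $A$.
\item If $A=0$ and $\lambda\leq0$, then $\lambda=0$ and conclusion (i) of Theorem~\ref{thm:vacuum} holds.
\end{enumerate}
\end{theorem}

The only case not decided here is $\lambda>0$, $A=0$ with varying volume. We can exclude it in dimension four, but not in higher dimensions, see Remark~\ref{rem:open}.

\begin{corollary}\label{cor:four}
A four-dimensional Einstein spacetime with closed non-expanding wave fronts is locally isometric to a vacuum plane wave, to the near-horizon geometry of an extremal Kerr, Kerr--de Sitter or Kerr--anti-de Sitter horizon (including the Nariai spacetime), or to $\mathrm{AdS}_2\times\mathbb{H}^2$.
\end{corollary}

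Behind these results are two theorems which use no field equation.

\begin{theorem}\label{thm:nec}
Let $(\oM,\og)$ have closed eternal wave fronts and satisfy the null energy condition. Then $K_s$ is a Killing field of $g_s$ for every $s$. If $\vol(Q,g_s)$ attains its infimum on $I$, then $(\oM,\og)$ is a rotating product.
\end{theorem}

\begin{theorem}\label{thm:sec}
Let $(\oM,\og)$ have closed eternal wave fronts and satisfy the strong energy condition. Then it is a rotating product, or $V$ spans a parallel line bundle. In the second case it is a simple pp-wave if $\ric(V,\cdot)=0$.
\end{theorem}

For near-horizon limits of extremal horizons, the Killing field in Theorem~\ref{thm:nec} is due to Colling \cite{Colling}, and Kami\'nski and Szereszewski \cite{KS} gave a geometric proof using lightlike hypersurfaces. A splitting theorem for null complete, spatially compact spacetimes of dimension three with the dominant energy condition and a totally geodesic lightlike foliation appears in \cite{GLO}.

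The volume hypothesis of Theorem~\ref{thm:nec} holds for periodic fronts. Thus the product structure in \cite[Thm.~1.13]{AGK} does not depend on the assumption of null Ricci curvature made there.

\begin{corollary}\label{cor:periodic}
A simple pp-wave with $I=\R$ which satisfies the null energy condition and for which $\vol(Q,g_s)$ is periodic is isometric to $\R^{1,1}\times(Q,g)$ with $\ric^g\geq0$.
\end{corollary}

Finally, we obtain a null splitting theorem whose conclusion determines the metric. Galloway's theorem \cite{Gal00} produces one totally geodesic hypersurface. Galloway and Ling \cite{GL} produce a family of them near a marginally trapped surface in a null complete spacetime. Null completeness would exclude the non-trivial vacuum waves \eqref{eq:pp}, so we establish their conclusion under a weaker hypothesis. A \emph{null ray} is an achronal lightlike geodesic on $[0,b)$ which cannot be extended to $b$. It is complete if $b=\infty$.

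\begin{theorem}\label{thm:splitting}
Let $(\oM,\og)$ be globally hyperbolic and satisfy the null energy condition. Let $Q$ be a closed connected hypersurface in a spacelike Cauchy hypersurface, dividing it into two non-compact closed parts. Suppose that $Q$ has zero expansion along a lightlike normal field $L$, and that all null rays with initial vector in some neighbourhood of $\pm L(Q)\subset T\oM$ are complete. Then a neighbourhood of $Q$ has closed eternal wave fronts. In particular, if $\ric=0$, this neighbourhood carries a lightlike parallel vector field or is locally a near-horizon geometry.
\end{theorem}

The classification rests on the identity \eqref{eq:key}, which generalizes the equation for the volume of the fronts in \cite[Prop.~3.1]{AGK}. Its derivation uses two gauge conditions known from extremal horizons: the choice of $\Gamma$ from \cite{LR,DL}, and cross-sections of constant transversal expansion as in \cite{LL}. We impose both on all leaves at once and then let the affine parameter along the generators tend to infinity.

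Section~\ref{sec:properties} contains the curvature formulas and the coordinates. Theorems~\ref{thm:nec} and~\ref{thm:sec} are proved in Section~\ref{sec:energy}, and the classification of Einstein spacetimes in Section~\ref{sec:einstein}. Section~\ref{sec:single} is devoted to Theorems~\ref{thm:horizons} and~\ref{thm:splitting}.

\section{Properties of spacetimes with closed wave fronts}\label{sec:properties}

\subsection{Ricci curvature of Kundt metrics}

The computations of this subsection are local. On an open subset of $\R\times I\times Q$ with coordinates $(r,s,x)$, consider
\begin{equation}\label{eq:kundt}
 \og=\Gamma\,(2\,\dd s\,\dd r+H\,\dd s^2)+|\dd x+Y\dd s|_g^2 .
\end{equation}
The metric $g$ and the function $\Gamma>0$ on $Q$ may depend on $s$ but not on $r$. The function $H$ and the vector field $Y$ on $Q$ may depend on both. A prime denotes $\partial_r$ and a dot denotes $\partial_s$. For objects on $Q$, the operators $D$ (connection and gradient), $\dd$, $\dv$, $\Lie$ and $\Delta:=\dv D$ are those of $(Q,g)$, at fixed $r$ and $s$.

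The vector fields
\[
 k:=\partial_r=\Gamma V,\qquad \ell:=\partial_s-Y-\tfrac12H\,\partial_r
\]
are lightlike and orthogonal to $TQ$, and $\og(k,\ell)=\Gamma$. We set
\begin{gather*}
 K:=Y',\qquad \alpha:=\frac{\dd\Gamma+K^\flat}{2\Gamma},\qquad \beta:=\frac{\dd\Gamma-K^\flat}{2\Gamma},\\
 \chi:=\tfrac12(\dot g-\Lie_Yg),\qquad \theta:=\tr\chi,\qquad \kappa:=\ell(\log\Gamma)-\tfrac12H'.
\end{gather*}
Thus $\theta$ is the expansion of the fronts $\{r\}\times\{s\}\times Q$ along $\ell$. The Ricci tensor of Kundt metrics is well known. We derive it in the form we need.

\begin{lemma}\label{lem:ricci}
We have $\ric(k,k)=0$ and $2\Gamma\ric(k,X)=g(K',X)$ for $X\in TQ$. If $K'=0$, then
\begin{align}
 \ric|_{TQ\times TQ}&=\ric^g-\Lie_{\beta^\sharp}g-2\beta\otimes\beta,\label{eq:QQ}\\
 2\ric(k,\ell)&=H''-\Delta\Gamma+\dv K+\Gamma^{-1}\bigl(K(\Gamma)+|K|^2\bigr),\label{eq:kl}\\
 \ric(\ell,\cdot)|_{TQ}&=-\dot\alpha+\Lie_Y\alpha+\theta\beta+\dv\chi-\dd\theta+\tfrac12\dd H',\label{eq:lQ}\\
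 \ric(\ell,\ell)&=-\ell(\theta)+\kappa\theta-|\chi|^2-\tfrac12\dv(\Gamma DH)-\tfrac12K(H).\label{eq:ll}
\end{align}
\end{lemma}

\begin{proof}
Let $X,W$ be vector fields on $Q$ that are independent of $r$ and $s$. Then
\[
 [k,X]=0,\qquad [\ell,k]=K+\tfrac12H'k,\qquad [\ell,X]=-\Lie_YX+\tfrac12X(H)k,
\]
and Koszul's formula gives
\begin{align*}
 \nabla_kk&=0,&\nabla_Xk&=\alpha(X)k,&\nabla_\ell k&=\tfrac12H'k-\Gamma\beta^\sharp,\\
 \nabla_k\ell&=-\Gamma\alpha^\sharp,&\nabla_X\ell&=\beta(X)\ell+\chi X,&\nabla_\ell\ell&=\kappa\ell-\tfrac12\Gamma DH,
\end{align*}
as well as $\nabla_XW=D_XW-\Gamma^{-1}\chi(X,W)k$. Put $\omega:=\alpha+\beta=\dd\log\Gamma$. It follows that $\Div k=0$ and $\Div\ell=\kappa+\theta$, and that $\Div Z=\dv Z+\omega(Z)$ for every vector field $Z$ tangent to $Q$. We now use the identity
\[
 \ric(T,U)=\Div(\nabla_TU)-T(\Div U)-\tr(\nabla T\circ\nabla U).
\]
The first terms are
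\begin{align*}
 \Div\nabla_Xk&=\alpha'(X),\\
 \Div\nabla_\ell k&=\tfrac12H''-\Gamma^{-1}\dv(\Gamma^2\beta^\sharp),\\
 \Div\nabla_XW&=\dv D_XW+\omega(D_XW)+\tfrac1{2\Gamma}(\Lie_Kg)(X,W),\\
 \Div\nabla_X\ell&=\ell(\beta(X))+(\kappa+\theta)\beta(X)+\dv(\chi X)+\omega(\chi X),\\
 \Div\nabla_\ell\ell&=\ell(\kappa)+\kappa(\kappa+\theta)-\tfrac1{2\Gamma}\dv(\Gamma^2DH).
\end{align*}
The traces of $\nabla k\circ\nabla k$ and $\nabla X\circ\nabla k$ vanish, and the others are
\begin{align*}
 \tr(\nabla\ell\circ\nabla k)&=-\Gamma(|\alpha|^2+|\beta|^2),\\
 \tr(\nabla X\circ\nabla W)&=\tr(DX\circ DW)+\alpha(X)\alpha(W)+\beta(X)\beta(W),\\
 \tr(\nabla X\circ\nabla\ell)&=\kappa\beta(X)+\omega(\chi X)-\beta(\Lie_YX)+\tr(DX\circ\chi),\\
 \tr(\nabla\ell\circ\nabla\ell)&=\kappa^2+|\chi|^2-\Gamma\beta(DH).
\end{align*}
Inserting the definitions of $\alpha$ and $\beta$ gives the first two claims, \eqref{eq:kl} and \eqref{eq:ll}. For \eqref{eq:QQ}, substitute $K^\flat=\Gamma(\alpha-\beta)$. For \eqref{eq:lQ}, use $\ell(\beta(X))+\beta(\Lie_YX)=(\dot\beta-\Lie_Y\beta)(X)$ and $\dd\kappa=\dot\omega-\Lie_Y\omega-\frac12\dd H'$.
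\end{proof}

If $K'=0$, then $Y=rK+Z$ with $Z'=0$. A substitution $r=u\tilde r+f$, where $u>0$ and $f$ are functions of $(s,x)$, preserves the form \eqref{eq:kundt}. The new data are
\begin{equation}\label{eq:gauge}
 \tilde\Gamma=u\Gamma,\qquad \tilde K=uK+\Gamma Du,\qquad \tilde Z=Z+fK+\Gamma Df .
\end{equation}

\subsection{First consequences of the energy conditions}

\begin{lemma}\label{lem:algebra}
Assume the null energy condition. Let $k,\ell$ be lightlike vectors with $\og(k,\ell)=\Gamma>0$ and $\ric(k,k)=0$, and let $X$ be a unit vector orthogonal to both. Then
\[
 \ric(k,X)=0,\qquad \ric(k,\ell)\leq\Gamma\ric(X,X).
\]
Under the strong energy condition, $\ric(k,\ell)\leq0$ holds as well.
\end{lemma}

\begin{proof}
Evaluate $\ric$ on the lightlike vectors $k+tX-\frac{t^2}{2\Gamma}\ell$, $t\in\R$, and expand to second order at $t=0$. For the last claim use the timelike vectors $k-t\ell$, $t>0$.
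\end{proof}

\begin{proposition}\label{prop:reduction}
Let $(\oM,\og)$ satisfy the null energy condition and have closed wave fronts which are non-expanding or eternal. Then $\oM$ is an open subset of $\R\times I\times Q$ which meets each line $\R\times\{(s,x)\}$ in a non-empty interval. Its metric has the form \eqref{eq:kundt} with $\Gamma=1$ and $Y=rh_s+Z$, where $Z'=0$. If the fronts are eternal, then $\oM=\R\times I\times Q$.
\end{proposition}

\begin{proof}
The map $s|_M$ is a proper submersion, so $M\cong I\times Q$. The flow of $V$ provides the coordinate $r$, with $V=\partial_r$. Since $\og(\partial_r,\cdot)=\dd s$, the metric has the form \eqref{eq:kundt} with $\Gamma=1$, except that $g$ might depend on $r$. Being a lightlike gradient, $V$ is geodesic. Raychaudhuri's equation for $\vartheta:=\Div V=\frac12\tr g'$ reads
\[
 \vartheta'=-\tfrac14|g'|^2-\ric(V,V)\leq-\tfrac1n\vartheta^2 .
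\]
The only solution of this inequality on all of $\R$ is zero. So $\vartheta=0$ under either hypothesis, and hence $g'=0$. Lemmas~\ref{lem:ricci} and~\ref{lem:algebra} now give $Y''=0$. The formula for $\nabla_Xk$ identifies $Y'$ with $h_s$.
\end{proof}

\subsection{Balanced coordinates}

\begin{lemma}\label{lem:elliptic}
Let $(Q,g)$ be closed and connected.
\begin{enumerate}[(i)]
\item For every vector field $h$ there is exactly one function $\Gamma$ with $\dv(D\Gamma+\Gamma h)=0$ and $\mean{\Gamma}=1$. It is positive.
\item If $\Gamma>0$ and $\dv K=0$, then the kernel of $Pf:=\dv(\Gamma Df+fK)$ consists of the constants, and its range consists of the functions of mean zero.
\end{enumerate}
In both cases the solutions, normalized by their mean, depend smoothly on parameters.
\end{lemma}

\begin{proof}
Both operators are elliptic of index zero and take values in the functions of mean zero. The adjoint of the first is $f\mapsto\Delta f-h(f)$, whose kernel consists of the constants by the strong maximum principle. So the first operator has a one-dimensional kernel. By \cite[Lem.~2.2]{DL} this kernel contains a positive function. Part (ii) follows from $\mean{fPf}=-\mean{\Gamma|Df|^2}$. Adding the map $f\mapsto\mean{f}$ to either operator gives an isomorphism $C^{j+2,1/2}\to C^{j,1/2}$ for every $j$. This yields the smooth dependence.
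\end{proof}

\begin{proposition}\label{prop:balanced}
Let $(\oM,\og)$ satisfy the null energy condition and have closed eternal wave fronts. Then it is isometric to $\R\times I\times Q$ with a metric \eqref{eq:kundt} such that
\[
 Y=rK,\qquad K'=0,\qquad \dv K=0,\qquad \mean{\Gamma}=1,\qquad \theta=\frac{\dd}{\dd s}\log\vol(Q,g_s).
\]
Here $\Gamma$ and $K$ are the quantities $\Gamma_s$ and $K_s$ of the introduction.
\end{proposition}

We call such coordinates \emph{balanced}.

\begin{proof}
Start from Proposition~\ref{prop:reduction}. Apply \eqref{eq:gauge} with $f=0$ and with $u$ the function given by Lemma~\ref{lem:elliptic}(i) for $h=h_s$. This achieves $\dv K=0$ and $\mean{\Gamma}=1$. In particular, $\theta=\frac12\tr\dot g-\dv Z$ is independent of $r$.

Next apply \eqref{eq:gauge} with $u=1$. This keeps $\Gamma$ and $K$ and replaces $\theta$ by $\theta-Pf$. By Lemma~\ref{lem:elliptic}(ii) we can choose $f$ so that $\theta$ depends on $s$ only.

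Finally substitute $x=\varphi_s(\tilde x)$, where $\dot\varphi_s=-Z_s\circ\varphi_s$. These diffeomorphisms exist for all $s\in I$ because $Q$ is closed. The substitution removes $Z$ and pulls back $g$, $\Gamma$ and $K$. It changes neither the fronts nor $\ell$, so it preserves $\theta$. Now $\theta=\frac12\tr\dot g$ is constant on $Q$, which gives the last formula.
\end{proof}

\section{Rigidity under energy conditions}\label{sec:energy}

In this section $(\oM,\og)$ satisfies the null energy condition, has closed eternal wave fronts, and is written in balanced coordinates.

\subsection{The evolution of the volume}

Put
\[
 b(s):=\mean{\Gamma^{-1}\dot\Gamma},\qquad m(r,s):=\tfrac12\mean{H'} .
\]
As $K$ is divergence-free, every function of the form $K(f)$ has mean zero. Hence $\mean{\kappa}=b-m$. Taking means in \eqref{eq:ll} and \eqref{eq:kl}, we obtain
\begin{gather}
 0\leq\mean{\ric(\ell,\ell)}=-\dot\theta+(b-m)\,\theta-\tfrac14\mean{|\dot g-r\Lie_Kg|^2},\label{eq:key}\\
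 m'=\mean{\ric(k,\ell)}-\tfrac12\mean{\Gamma^{-1}|K|^2}.\label{eq:mprime}
\end{gather}
Note that \eqref{eq:key} holds for all $r\in\R$, while $\theta$, $b$, $g$ and $K$ do not depend on $r$.

\begin{proposition}\label{prop:killing}
For every $s\in I$, the field $K_s$ is Killing and the function $r\mapsto\theta(s)\,m(r,s)$ is bounded above.
\end{proposition}

\begin{proof}
The bound $\theta m\leq b\theta-\dot\theta$ is immediate from \eqref{eq:key}. Now fix $s$. The right-hand side of \eqref{eq:QQ} does not depend on $r$. By Lemma~\ref{lem:algebra}, $\ric(k,\ell)$ is therefore bounded above on $\R\times\{s\}\times Q$. So \eqref{eq:mprime} gives $m'\leq C$ for some $C\geq0$.

Let $r\to-\infty$ if $\theta\geq0$, and let $r\to+\infty$ if $\theta<0$. In both cases $-\theta\,m(r,s)\leq-\theta\,m(0,s)+C|\theta||r|$. By \eqref{eq:key}, the quadratic polynomial $\mean{|\dot g-r\Lie_Kg|^2}$ grows at most linearly in this direction. Its leading coefficient $\mean{|\Lie_Kg|^2}$ must vanish.
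\end{proof}

\subsection{Fronts of constant volume}

\begin{proposition}\label{prop:rigid}
Suppose that $\theta=0$ on an open interval $J\subset I$. Then $g$, $\Gamma$ and $K$ are independent of $s\in J$. On $\R\times J\times Q$ the metric is a rotating product and $\ric(\ell,\ell)=0$.
\end{proposition}

\begin{proof}
On $J$, \eqref{eq:key} reads $0\leq\mean{\ric(\ell,\ell)}=-\mean{|\chi|^2}$. Thus $\chi=0$ and $\ric(\ell,\ell)=0$ everywhere, and in particular $\dot g=0$. Equation \eqref{eq:ll} becomes $PH=0$, so $H$ depends only on $(r,s)$.

Lemma~\ref{lem:algebra}, with $k$ and $\ell$ exchanged, shows that the left-hand side of \eqref{eq:lQ} vanishes. This leaves $\dot\alpha=r\Lie_K\alpha$ for all $r$. Hence $\dot\alpha=0$ and $\Lie_K\alpha=0$.

Since $K=2\Gamma\alpha^\sharp-D\Gamma$, the function $\Gamma$ solves
\[
 \dv(D\Gamma-2\Gamma\alpha^\sharp)=0,\qquad\mean{\Gamma}=1 .
\]
By Lemma~\ref{lem:elliptic}(i) it is determined by the pair $(g,\alpha)$. This pair is independent of $s$ and invariant under the flow of $K$. So $\dot\Gamma=0$ and $K(\Gamma)=0$, and then also $\dot K=0$.
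\end{proof}

The next lemma turns alternatives that hold leaf by leaf into global ones.

\begin{lemma}\label{lem:propagation}
Let $F\colon I\to\R$ be continuous, with $F(s)$ depending only on $(g_s,\Gamma_s,K_s)$. If $F\theta\equiv0$, then $F\equiv0$ or $\theta\equiv0$. In both cases $F$ is constant.
\end{lemma}

\begin{proof}
Let $J$ be a component of $\{F\neq0\}$. Then $\theta=0$ on $J$, so $F$ is constant on $J$ by Proposition~\ref{prop:rigid}. Hence $J$ is closed in $I$, and $J=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
The first claim is part of Proposition~\ref{prop:killing}. Suppose that the volume is minimal at $s_0$, so that $\theta(s_0)=0$. At $r=0$, \eqref{eq:key} gives $\dot\theta\leq c\,\theta$ with $c:=b-m(0,\cdot)$. Thus $\theta\exp(-\int_{s_0}^sc)$ is non-increasing. It follows that $\theta\geq0$ for $s\leq s_0$ and $\theta\leq0$ for $s\geq s_0$. So the volume is also maximal at $s_0$, and $\theta\equiv0$. Now apply Proposition~\ref{prop:rigid}.
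\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Since $V$ is parallel, $h_s=0$, and so $\Gamma=1$ and $K=0$. The formula for $\nabla_\ell k$ gives $H'=0$. By Theorem~\ref{thm:nec} the metric is $2\,\dd s\,\dd r+H(s)\,\dd s^2+g$. Adding a function of $s$ to $r$ removes $H$. Lemma~\ref{lem:algebra} gives $\ric^g\geq0$.
\end{proof}

\subsection{The strong energy condition}

\begin{lemma}\label{lem:pp}
If $\Gamma\equiv1$, $K\equiv0$ and $\ric(k,\ell)\equiv0$, then $(\oM,\og)$ is a simple pp-wave whose parallel vector field is a multiple of $V$.
\end{lemma}

\begin{proof}
By \eqref{eq:kl}, $H=Br+C$ with functions $B,C$ of $(s,x)$. Then $\kappa=-\frac12B$, $\theta$ and $\chi$ are independent of $r$. By \eqref{eq:ll}, the non-negative function $\ric(\ell,\ell)$ is affine in $r$ with slope $-\frac12\Delta B$. So $\Delta B=0$, and $B$ depends on $s$ only. Put $e(s):=\exp(-\frac12\int B)$, $\tilde s:=\int e$ and $v:=r/e$. Then $2\,\dd\tilde s\,\dd v=2\,\dd s\,\dd r+Br\,\dd s^2$, and hence
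\[
 \og=2\,\dd\tilde s\,\dd v+e^{-2}C\,\dd\tilde s^2+g .
\]
Since $Q$ is compact, adding a suitable function of $\tilde s$ to $v$ makes the coefficient of $\dd\tilde s^2$ positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
Fix $s$ with $\theta(s)\neq0$. We claim that $K_s=0$ and $\Gamma_s=1$. By Lemma~\ref{lem:algebra} we have $E:=-2\ric(k,\ell)\geq0$, and \eqref{eq:mprime} reads
\[
 2m'=-\mean{E}-\mean{\Gamma^{-1}|K|^2}.
\]
If $K_s\not\equiv0$, then $m(\cdot,s)$ takes every real value, contrary to Proposition~\ref{prop:killing}. So $K_s=0$, and \eqref{eq:kl} gives $H''=\Delta\Gamma-E$.

The function $m$ is non-increasing in $r$ and $\theta m$ is bounded above. Hence $m$ is bounded on one of the two half-lines, and $\mean{E}$ is integrable there. As $|r|\to\infty$ on this half-line,
\[
 H'=r\Delta\Gamma+O(1),\qquad H=\tfrac12r^2\Delta\Gamma+O(|r|)\qquad\text{in }L^1(Q).
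\]
Divide \eqref{eq:ll} by $r^2$ and pass to the limit in the sense of distributions on $Q$. The result is $\dv(\Gamma D\Delta\Gamma)\leq0$. On a closed manifold this forces $\Delta\Gamma$ to be constant, and so $\Gamma_s=1$. This proves the claim.

Now apply Lemma~\ref{lem:propagation} to $F=\mean{|K|^2+|D\Gamma|^2}$. If $\theta\equiv0$, the metric is a rotating product. Otherwise $\Gamma\equiv1$ and $K\equiv0$, and the connection formulas give $\nabla V=\frac12H'\,\dd s\otimes V$.

Finally, suppose that $V$ spans a parallel line bundle, say $\nabla V=\eta\otimes V$. Symmetry of the Hessian of $s$ makes $\eta$ a multiple of $\dd s$. So $h_s=0$, $\Gamma=1$ and $K=0$, and the last assertion follows from Lemma~\ref{lem:pp}.
\end{proof}

\section{Classification of Einstein spacetimes with closed wave fronts}\label{sec:einstein}

\subsection{Arbitrary dimension}

The field equation makes a completeness assumption unnecessary.

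\begin{lemma}\label{lem:extension}
Under the hypotheses of Theorem~\ref{thm:einstein}, $(\oM,\og)$ is an open subset of a spacetime with closed eternal wave fronts which satisfies the same hypotheses and has the same data $(g_s,h_s)$.
\end{lemma}

\begin{proof}
The null energy condition holds, so Proposition~\ref{prop:reduction} applies. In its coordinates $Y$ is affine in $r$. Since $\ric(k,\ell)=\lambda$, equation \eqref{eq:kl} shows that $H$ is a polynomial of degree at most two in $r$. So \eqref{eq:kundt} defines a metric on all of $\R\times I\times Q$.

The scalar curvature of $\oM$ is constant. The contracted Bianchi identity therefore gives $0=\Div(\rho\,\dd s^2)=V(\rho)\,\dd s$. So $\rho$ is independent of $r$ and extends to a non-negative function. By Lemma~\ref{lem:ricci}, all components of $\ric-\lambda\og-\rho\,\dd s^2$ are polynomials in $r$. They vanish on an interval, hence identically.
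\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
By Lemma~\ref{lem:extension} we may work in balanced coordinates. Then $\ric(k,\ell)=\lambda\Gamma$ and $\ric(\ell,\ell)=\rho$. Equation \eqref{eq:mprime} says that $m(\cdot,s)$ is affine with slope $A(s)$. Since $\theta m$ is bounded above in $r$, we conclude that
\[
 A\,\theta\equiv0 .
\]
By Lemma~\ref{lem:propagation}, $A$ is constant.

In case (i) we have $\theta\equiv0$. By Proposition~\ref{prop:rigid}, $\rho=0$ and the metric is a rotating product, with $\frac12H''=m'=A$. So the two-dimensional metric $2\,\dd s\,\dd r+H\dd s^2$ has constant curvature $A$. Near any point it admits an isometry $\Psi$ into $2\,\dd s\,\dd r+Ar^2\dd s^2$ which preserves the area form $\dd r\wedge\dd s$. Locally, $\Psi^*(r\,\dd s)=r\,\dd s+\dd\xi$ for some function $\xi(r,s)$. The flow $\mathrm{Fl}^K$ preserves $g$, $\Gamma$ and $K$. Hence
\[
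 (p,x)\longmapsto\bigl(\Psi(p),\mathrm{Fl}^K_{-\xi(p)}(x)\bigr)
\]
is a local isometry into the near-horizon geometry with data $(g,\Gamma,K,A)$.

In case (ii), the definition of $A$ gives $\lambda=0$ and $K\equiv0$. Then $H''=\Delta\Gamma$ by \eqref{eq:kl}. Since $\rho$ is independent of $r$, the coefficient of $r^2$ in \eqref{eq:ll} vanishes. This means $\dv(\Gamma D\Delta\Gamma)=0$, so $\Gamma\equiv1$. Lemma~\ref{lem:pp} shows that the metric is a simple pp-wave, and \eqref{eq:QQ} gives $\ric^{g_s}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vacuum}]
Apply Theorem~\ref{thm:einstein} with $\lambda=0$ and $\rho=0$. Here $A\leq0$, with equality exactly when $K\equiv0$.
\end{proof}

\subsection{Dimension four}

Since $h=-2\beta$, equation \eqref{eq:QQ} shows that every front in Theorem~\ref{thm:einstein} solves the \emph{extremal horizon equation}
\begin{equation}\label{eq:horizon}
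 \ric^g+\tfrac12\Lie_hg-\tfrac12h\otimes h=\lambda g .
\end{equation}
Its solutions on closed oriented surfaces are known. On the sphere they are the extremal Kerr horizons with cosmological constant $\lambda$, see \cite[Thm.~1.2]{DL}. In positive genus, $h=0$ and $g$ has constant curvature \cite{DKLS}.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
After passing to a double cover, $Q$ is oriented. An Einstein near-horizon geometry is determined by $(g,h,\lambda)$. So in case (i) of Theorem~\ref{thm:einstein} the claim follows from the results just quoted, flat space being a plane wave.

In case (ii) the metrics $g_s$ are flat, and after the change of coordinates in Lemma~\ref{lem:pp} we have $H'=0$. Then $\tr\dot g$ is constant on $Q$, and $\dv\dot g=0$ by \eqref{eq:lQ}. The trace-free part of $\dot g$ is thus the real part of a holomorphic quadratic differential on a flat torus, so $\dot g$ is parallel. Hence the connection $D$ is independent of $s$. By \eqref{eq:ll}, $H$ depends on $s$ only, and a shift of $r$ removes it. In affine coordinates on $Q$ we obtain the plane wave $2\,\dd s\,\dd r+g_{ij}(s)\,\dd x^i\dd x^j$.

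It remains to treat $\lambda>0$ and $A=0$. Then each front is an extremal Kerr--de Sitter horizon. Such a horizon lies at a multiple root $R$ of
\[
 p(R)=(R^2+j^2)\bigl(1-\tfrac\lambda3R^2\bigr)-2\mu R ,
\]
where $\mu$ and $j$ are the mass and rotation parameters. Its constant $A$ is a non-zero multiple of $\partial_R^2p(R)$, cf.\ \cite{KL} and \cite[App.~A]{Colling}. So the root is triple, which gives $j^2=\lambda R^4$ and $\lambda R^2=2\sqrt3-3$. The area $4\pi(R^2+j^2)/(1+\frac\lambda3j^2)$ is therefore determined by $\lambda$. It is independent of $s$, and we are back in case (i).
\end{proof}

\subsection{Discussion}

\begin{remark}
The sign of $\rho$ in Theorem~\ref{thm:einstein} is essential. Let $g_s$ be a curve of Einstein metrics with constant $\lambda\neq0$ such that $\dot g_s$ is trace-free and divergence-free, for instance a suitable lift of a curve in Teichm\"uller space. By Lemma~\ref{lem:ricci}, the metric $2\,\dd s\,\dd r+\lambda r^2\dd s^2+g_s$ satisfies $\ric=\lambda\og-\frac14|\dot g_s|^2\dd s^2$. Metrics of this type occur in the local theory of Galaev and Leistner \cite{GaLe}. Theorem~\ref{thm:einstein} shows that no other choice of the remaining coefficients achieves $\rho\geq0$ along a non-trivial curve. The correspondence of \cite{AGK} between waves and curves of Ricci-flat metrics thus has no counterpart for other Einstein metrics.
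\end{remark}

\begin{remark}\label{rem:open}
For $n\geq3$ we do not know whether $\lambda>0$ and $A=0$ can occur with varying volume. An example would require a smooth curve of closed solutions of \eqref{eq:horizon}, all rotating and all with $A=0$, along which the volume changes.
\end{remark}

\section{Constructing the foliation from a single front}\label{sec:single}

\subsection{Deformations of horizons}

\begin{proof}[Proof of Theorem~\ref{thm:horizons}]
Consider the map $\Phi(w,t,x):=\exp(wL_t(x))$. Its $w$-curves are lightlike geodesics. So $\og(\partial_w\Phi,\partial_t\Phi)$ is independent of $w$. Let $\psi\in C^\infty(Q)$ be its value at $t=0$. By assumption $\psi\not\equiv0$.

It suffices to show that $\psi$ has no zero. In that case $\Phi$ is a diffeomorphism from $(-\delta,\delta)^2\times Q$ onto a neighbourhood of $\iota_0(Q)$ for small $\delta$. The function $s=t$ gives it closed non-expanding wave fronts, and Theorem~\ref{thm:einstein} applies.

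\emph{Step 1: Zero is a regular value of $\psi$.} By Raychaudhuri's equation the horizons are totally geodesic. Hence $\nabla_XL_0=\alpha(X)L_0$ for $X\in TQ$, with a $1$-form $\alpha$ that is smooth on all of $Q$. Near the points $(0,0,x)$ with $\psi(x)>0$, the tensor $\Phi^*\og$ is an Einstein metric of the form \eqref{eq:kundt} in the coordinates $(w,t,x)$. At $t=0$ its data are
\begin{equation}\label{eq:data}
 \Gamma=\psi,\qquad K=2\psi\alpha^\sharp-D\psi,\qquad\beta=\dd\log\psi-\alpha .
\end{equation}
Multiplying \eqref{eq:QQ} by $\psi/2$ gives
\begin{equation}\label{eq:hessian}
 D^2\psi-\alpha\otimes\dd\psi-\dd\psi\otimes\alpha=\tfrac12\psi\,\bigl(\ric^g-\lambda g+\Lie_{\alpha^\sharp}g-2\alpha\otimes\alpha\bigr).
\end{equation}
Replacing $L_t$ by $-L_t$ gives the same equation where $\psi<0$. It is trivial in the interior of $\{\psi=0\}$, so by continuity it holds on $Q$. Along each geodesic of $Q$ it is a linear homogeneous ordinary differential equation of second order. Since $\psi\not\equiv0$, the functions $\psi$ and $|D\psi|$ have no common zero.

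\emph{Step 2: A divergence-free gauge on a nodal domain.} Suppose that $\psi$ has a zero. By Step 1 it changes sign, and a component $\Omega$ of $\{\psi>0\}$ has smooth non-empty boundary. The trace of \eqref{eq:hessian} has the form
\[
 \mathcal{S}\psi:=\Delta\psi-2\alpha(D\psi)+q\psi=0,\qquad q\in C^\infty(Q).
\]
As $\psi$ is positive in $\Omega$ and zero on $\partial\Omega$, the principal Dirichlet eigenvalue of $\mathcal{S}$ on $\Omega$ is zero. By the Krein--Rutman theorem the same holds for the formal adjoint $\mathcal{S}^*$. So there is $\psi^*\in C^\infty(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, with $\mathcal{S}^*\psi^*=0$. By Hopf's boundary lemma, $\psi^*=\phi\psi$ with $\phi$ smooth and positive on $\overline\Omega$.

Substitute $w=\psi^*r$ over $\Omega$. By \eqref{eq:gauge} and \eqref{eq:data}, the new data at $t=0$ are
\[
 \Gamma=\phi\psi^2,\qquad K=2\psi\psi^*\alpha^\sharp-\psi^*D\psi+\psi D\psi^*=\psi^2(2\phi\,\alpha^\sharp+D\phi).
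\]
They vanish to second order on $\partial\Omega$, and $\dv K=\psi\,\mathcal{S}^*\psi^*-\psi^*\mathcal{S}\psi=0$.

\emph{Step 3: The contradiction.} By \eqref{eq:kl}, $H$ is quadratic in $r$. At $t=0$ its leading coefficient is
\[
 a=\lambda\Gamma+\tfrac12\Delta\Gamma-\frac{K(\Gamma)+|K|^2}{2\Gamma}.
\]
Since $K/\Gamma$ is smooth on $\overline\Omega$, so is $a$. On $\partial\Omega$ we have $a=\phi|D\psi|^2>0$.

The function $\theta$ is affine in $r$, and at $t=0$ it is independent of $r$. So $\ell(\theta)$ and $\kappa\theta$ are affine in $r$ at $t=0$. The coefficient of $r^2$ in \eqref{eq:ll} therefore gives
\[
 \dv(\Gamma Da+aK)=-\tfrac12|\Lie_Kg|^2\qquad\text{on }\Omega .
\]
Integration over $\Omega$ produces no boundary term, so both sides vanish. Multiplying by $a$ and integrating again yields $\int_\Omega\Gamma|Da|^2=0$. Thus $a$ is a positive constant. On the other hand, $\Delta\Gamma$ and $K(\Gamma)/\Gamma=\dv(K\log\Gamma)$ integrate to zero, because $D\Gamma$ and $K\log\Gamma$ tend to zero at $\partial\Omega$. Hence
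\[
 \int_\Omega a=\int_\Omega\Bigl(\lambda\Gamma-\frac{|K|^2}{2\Gamma}\Bigr)\leq0 ,
\]
which is a contradiction.
\end{proof}

\subsection{Marginally trapped surfaces between two ends}

We use Galloway's maximum principle in the following form \cite[Thm.~3.4 and Lem.~4.2]{Gal00}. Assume the null energy condition. Let $\sigma$ be a future inextendible causal curve, let $q\in\partial I^-(\sigma)$, and suppose that the generators of $\partial I^-(\sigma)$ issuing from points near $q$ are future complete. If a smooth lightlike hypersurface through $q$ has non-positive future expansion and is disjoint from $I^-(\sigma)$, then it coincides with $\partial I^-(\sigma)$ near $q$. The support hypersurfaces in \cite{Gal00} are built from one generator at a time, so only the generators near $q$ need to be complete.

For null complete spacetimes, the family of hypersurfaces constructed below is due to Galloway and Ling \cite[Thm.~4]{GL}. Step 1 is Penrose's argument and Step 2 follows \cite{Gal08}.

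\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Let $N$ be the Cauchy hypersurface, and take $L$ future directed. A hypersurface $S\subset N$ that is $C^1$-close to $Q$ divides $N$ into closed non-compact sets $S_-$ and $S_+$. It has a lightlike normal field close to $L$, again denoted by $L$. We label the sides so that $L$ points towards $S_+$.

\emph{Step 1: Existence of rays.} The set $\partial J^+(S_-)\setminus S_-$ is covered by initial segments of the geodesics $w\mapsto\exp(wL(x))$, $x\in S$. Suppose that all of these geodesics enter $I^+(S_-)$. By compactness of $S$, the set $\partial J^+(S_-)$ is then the union of $S_-$ and a compact set. Project it to $N$ along a timelike vector field. The image is closed. It is also open, because $\partial J^+(S_-)$ is an achronal topological hypersurface. So it is all of $N$, which contradicts the non-compactness of $S_+$.

Thus one of these geodesics is a null ray in $\partial J^+(S_-)$. It is complete by hypothesis and has no focal point. By Raychaudhuri's equation, the expansion of $S$ along $L$ is non-negative at its initial point. Reversing time, we find a complete ray in $\partial J^-(S_+)$ with initial vector $-L$, at whose initial point the expansion along $L$ is non-positive.

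\emph{Step 2: A foliation of $N$ near $Q$.} Let $\Theta(f)$ be the expansion of the normal graph of a small function $f$ over $Q$. Its linearization at $0$ is an elliptic operator of second order. It has a real simple principal eigenvalue, and both the operator and its adjoint have a positive principal eigenfunction \cite[Lem.~4.1]{AMS}. If this eigenvalue were non-zero, some nearby graph would have expansion of a strict sign, contrary to Step 1. So it is zero, and the map $(f,c)\mapsto(\Theta(f)-c,\mean{f})$, with $c\in\R$, has invertible linearization at $(0,0)$.

By the inverse function theorem there is a smooth family of graphs $Q_t$, $|t|<\delta$, of constant expansion, whose initial velocity is the positive eigenfunction. They foliate a neighbourhood of $Q$ in $N$. By Step 1, their expansion is zero.

\emph{Step 3: All normal geodesics are rays.} Let $S=Q_t$. Let $\mathcal{R}\subset S$ be the set of points whose future normal geodesic never enters $I^+(S_-)$. It is closed, and non-empty by Step 1. We show that it is open.

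Let $\sigma$ be the ray issuing from a point of $\mathcal{R}$, and let $q=\sigma(w_0)$ with $w_0>0$ small. Then $q$ is an interior point of the generator $\sigma$ of $\partial I^-(\sigma)$. Generators issuing from points near $q$ have directions near that of $\sigma$, see \cite[Lem.~3.1]{Gal00}, so they are complete. The hypersurface generated by $S$ is smooth near $q$ and has non-positive expansion there. It is disjoint from $I^-(\sigma)$, since $\sigma$ avoids $I^+(S)$. By the maximum principle it coincides with $\partial I^-(\sigma)$ near $q$. So the neighbouring normal geodesics continue as generators of $\partial I^-(\sigma)$ and never enter $I^+(S_-)$.

Hence $\mathcal{R}=S$, and the same argument applies to the past. All normal geodesics of $Q_t$ in direction $L$ are therefore complete and free of focal points.

\emph{Step 4: The wave fronts.} Parametrize the $Q_t$ smoothly by $Q$ and define $\Phi(w,t,x):=\exp(wL_t(x))$ on $\R\times(-\delta,\delta)\times Q$. The function $\psi:=\og(\partial_w\Phi,\partial_t\Phi)$ is independent of $w$ and positive. Together with the absence of focal points, this makes $\Phi$ a local diffeomorphism.

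It is also injective. The sign of $w$ is determined by the position of $\Phi(w,t,x)$ relative to $N$. If $w>0$, this point lies in $\partial J^+((Q_t)_-)$ and in $I^+((Q_\tau)_-)$ for all $\tau>t$, which determines $t$. Two different rays from $Q_t$ cannot meet, since an achronal set contains no broken lightlike geodesic. The case $w<0$ is symmetric.

On the image of $\Phi$, the function $s=t$ has the complete lightlike gradient $\psi^{-1}\partial_w$. So the image has closed eternal wave fronts. The last assertion follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:vacuum}.
\end{proof}

\end{document}
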